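\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\ZP}{\mathbb{Z}\langle P\rangle}

\begin{document}

\title{A short proof of the formula for the M\"obius function\\ of generalized subword order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a poset in which each element has finitely many elements below it, and let $P^*$ be the set of words over $P$ under generalized subword order. McNamara and Sagan used discrete Morse theory to express the M\"obius function of $P^*$ as a weighted sum over embeddings. We prove their formula, in full generality, by a short induction on the length of a word. The argument needs only the recursion defining the M\"obius function and a rule for comparing two words by their last letters.
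\end{abstract}

\section{Introduction}

Let $P$ be a poset and let $P^*$ be the set of finite words $w=w(1)w(2)\cdots w(n)$ with letters in $P$. We write $|w|=n$ for the length of $w$, and $\ep$ for the empty word. In \emph{generalized subword order} on $P^*$, we have $u\le w$ when there are positions $i_1<i_2<\dots<i_{|u|}$ of $w$ such that $u(j)\le_P w(i_j)$ for every $j$. An antichain $P$ gives ordinary subword order. The chain of positive integers gives an order on compositions, which is isomorphic to pattern containment on layered permutations.

The M\"obius function $\mu$ of $P^*$ was found in stages. Bj\"orner~\cite{bjo} settled the antichain case. Other proofs in that case include one by Bj\"orner and Reutenauer~\cite{br} using noncommutative power series, one by Warnke~\cite{war} using induction, and one by Smith~\cite{smi} using poset fibrations; see~\cite{sv} for more history. Sagan and Vatter~\cite{sv} treated chains and, more generally, rooted forests. Their formula for chains was reproved with power series by Bj\"orner and Sagan~\cite{bs}. Tomie~\cite{tom} then handled certain intervals when $P$ is an antichain with a top element added. Finally, McNamara and Sagan~\cite{ms} obtained a formula for arbitrary $P$, and this formula is our subject.

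Its statement requires some notation. Form $P_0$ by placing a new element $0$ below all of $P$, and write $\le_0$ and $\mu_0$ for the order and the M\"obius function of $P_0$. For $\eta\in(P_0)^*$, let $\overline{\eta}\in P^*$ be the result of deleting all zeros from $\eta$. In particular, $\overline{0}=\ep$ and $\overline{a}=a$ for $a\in P$. Call $\eta$ an \emph{embedding of $u$ in $w$} if $\overline{\eta}=u$, $|\eta|=|w|$, and $\eta(j)\le_0 w(j)$ for every $j$. Such an $\eta$ exists precisely when $u\le w$. For a statement $S$, let $[S]$ be $1$ if $S$ is true and $0$ if it is false. We regard $w(j-1)=w(j)$ as false when $j=1$.

\begin{thm}[{\cite[Theorem 1.1]{ms}}]\label{main}
Suppose that $P_0$ is locally finite. For all $u\le w$ in $P^*$,
\begin{equation}\label{formula}
\mu(u,w)=\sum_{\eta}\ \prod_{j=1}^{|w|}
\Bigl(\mu_0(\eta(j),w(j))+[\eta(j)=0\text{ and }w(j-1)=w(j)]\Bigr),
\end{equation}
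where $\eta$ ranges over the embeddings of $u$ in $w$.
\end{thm}

\begin{exa}\label{lambda}
Let $P=\{p,q,r\}$, where the only strict relations are $p<r$ and $q<r$. Then $\mu_0(p,r)=\mu_0(q,r)=-1$ and $\mu_0(0,r)=1$. The embeddings of $p$ in $rr$ are $p0$ and $0p$, so
\[
\mu(p,rr)=(-1)(1+1)+(1)(-1)=-3.
\]
\end{exa}

The proof in~\cite{ms} is the only earlier one we know for arbitrary $P$. It rests on the discrete Morse theory of Babson and Hersh~\cite{bh}, and proceeds through a lexicographic order on maximal chains, an analysis of their minimal skipped intervals, and a separate inclusion--exclusion argument for two-letter words. We will instead check directly that the right side of~\eqref{formula} satisfies the recursion defining $\mu$.

The work closest to ours is~\cite{br} and~\cite{bs}, from which we take the idea of recording the proposed M\"obius values as coefficients of words and then verifying that they invert the zeta function. The argument in~\cite{bs} fixes the lower word $u$, which leads to infinite series, and uses telescoping along the chain $P$. We fix the upper word $w$, which leads to a polynomial with one factor for each letter of $w$. The effect of one more factor can then be computed in a few lines, whatever the shape of $P$.

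The next section defines this polynomial, and Section~\ref{proof} proves Theorem~\ref{main}. Neither uses any result from the papers above. In Section~\ref{apps} we read off some known special cases from the polynomial, and we end with remarks on the proof.

\section{Generalized subword order and polynomials}\label{setup}

From now on $P_0$ is locally finite. So each $w\in P^*$ has finitely many words below it, and all sums in this section and the next are finite. Recall \cite[\S3.7]{sta} that the M\"obius function of a locally finite poset $Q$ is the unique function on pairs $y\le z$ satisfying
\begin{equation}\label{rec}
\sum_{x\le y\le z}\mu_Q(y,z)=[x=z]\qquad\text{for all }x,z\in Q.
\end{equation}
(When $x\not\le z$, the sum is empty and both sides vanish.)

Let $\ZP$ be the ring of finite integer combinations of words in $P^*$. Multiplication is by concatenation, so the identity element is $\ep$. For $b\in P$ and $w\in P^*$, define
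\begin{equation}\label{Mdef}
m(b)=\sum_{a\le_0 b}\mu_0(a,b)\,\overline{a},
\qquad
M(w)=\prod_{j=1}^{|w|}\Bigl(m(w(j))+[w(j-1)=w(j)]\,\ep\Bigr),
\end{equation}
with the factors multiplied from left to right. Thus $M(\ep)=\ep$ and
\begin{equation}\label{Mrec}
M(wb)=M(w)\,m(b)+[w\text{ ends in }b]\,M(w).
\end{equation}

To expand $M(w)$, we choose for each $j$ a term $\overline{\eta(j)}$ from the $j$th factor, where $\eta(j)\le_0 w(j)$. Such a choice is the same thing as an embedding $\eta$ of the word $\overline{\eta}$ in $w$, and the coefficient of the $j$th chosen term is the $j$th factor in~\eqref{formula}. So if $f(u,w)$ denotes the right side of~\eqref{formula}, then
\begin{equation}\label{expand}
M(w)=\sum_{v\le w}f(v,w)\,v.
\end{equation}
For instance, in Example~\ref{lambda} we have $M(rr)=(r-p-q+\ep)(r-p-q+2\ep)$, in which $p$ has coefficient $-3$.

Finally, let $\zeta(u,v)=[u\le v]$ for words $u$ and $v$. Extend $\zeta$ linearly in its second argument, so that $\zeta(u,X)$ is defined for every $X\in\ZP$.

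\section{Proof of the main result}\label{proof}

We first determine how $\zeta$ responds to multiplication by $m(b)$.

\begin{lem}[Last Letter Lemma]\label{last}
For $X\in\ZP$, $u\in P^*$ and $b,c\in P$, we have $\zeta(\ep,X\,m(b))=0$ and
\[
\zeta(uc,X\,m(b))=[c=b]\,\bigl(\zeta(u,X)-\zeta(uc,X)\bigr).
\]
\end{lem}

\begin{proof}
By linearity, we may assume that $X$ is a single word $v$. Applying~\eqref{rec} in $P_0$ gives
\begin{equation}\label{sums}
\sum_{a\le_0 b}\mu_0(a,b)=0
\qquad\text{and}\qquad
\sum_{a\le_0 b}[c\le_0 a]\,\mu_0(a,b)=[c=b].
\end{equation}
Every word lies above $\ep$, so the first of these equations says that $\zeta(\ep,v\,m(b))=0$.

Now let $a\in P_0$. If $c\le_0 a$, then $uc\le v\overline{a}$ if and only if $u\le v$: the letter $c$ can be matched with $a$, while the letters of $u$ must always be matched inside $v$. If $c\not\le_0 a$, which includes the case $a=0$, then $c$ too must be matched inside $v$, so $uc\le v\overline{a}$ if and only if $uc\le v$. In both cases,
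\begin{equation}\label{greedy}
\zeta(uc,v\overline{a})=\zeta(uc,v)+[c\le_0 a]\,\bigl(\zeta(u,v)-\zeta(uc,v)\bigr).
\end{equation}
Multiply by $\mu_0(a,b)$, sum over $a\le_0 b$, and use~\eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{expand}, we have $\zeta(u,M(w))=\sum_{u\le v\le w}f(v,w)$. Since~\eqref{rec} determines $\mu$, it is enough to prove that
\begin{equation}\label{goal}
\zeta(u,M(w))=[u=w]\qquad\text{for all }u\in P^*.
\end{equation}
We induct on $|w|$. The case $w=\ep$ holds because $M(\ep)=\ep$. Assume~\eqref{goal} for $w$, and let $b\in P$. Combining~\eqref{Mrec}, Lemma~\ref{last} and the induction hypothesis, we get
\[
\zeta(\ep,M(wb))=[w\text{ ends in }b]\,[\ep=w]=0
\]
for the empty word, and
\[
\zeta(uc,M(wb))=[c=b]\,[u=w]-[c=b]\,[uc=w]+[w\text{ ends in }b]\,[uc=w]
\]
for any nonempty word $uc$. The last two terms cancel, because when $uc=w$ the last letter of $w$ is $c$. The remaining term equals $[uc=wb]$. So~\eqref{goal} holds for $wb$.
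\end{proof}

\section{Applications}\label{apps}

We now know that $M(w)=\sum_{u\le w}\mu(u,w)\,u$. The special cases below were already deduced from Theorem~\ref{main} in~\cite{ms}. We include them to show how one computes with the product~\eqref{Mdef}.

\subsection{Ordinary subword order}

When $P$ is an antichain, $m(b)=b-\ep$. The $j$th factor of $M(w)$ is then $w(j)$ if $w(j-1)=w(j)$, and $w(j)-\ep$ if not. Expanding gives Bj\"orner's formula.

\begin{cor}[\cite{bjo}]
If $P$ is an antichain and $u\le w$, then $(-1)^{|w|-|u|}\mu(u,w)$ counts the embeddings $\eta$ of $u$ in $w$ that are nonzero at every position $j$ with $w(j-1)=w(j)$.\qed
\end{cor}

\subsection{Chebyshev polynomials}

Let $P$ consist of an antichain $\{p_1,\dots,p_s\}$, where $s\ge1$, together with a top element $r$. Write $p=p_1$.

\begin{cor}[\cite{tom}]
For this poset,
\[
\sum_{0\le i\le j}\mu(p^i,r^j)\,x^{j-i}z^{i+j}=\frac{1-xz}{1-sxz+z^2}.
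\]
In particular, for $s=2$ the value $\mu(p^i,r^j)$ is the coefficient of $x^{j-i}$ in the Chebyshev polynomial $T_{i+j}(x)$ of the first kind.
\end{cor}

\begin{proof}
Here $m(r)=r-p_1-\dots-p_s+(s-1)\ep$. Apply to $M(r^j)$ the ring homomorphism $\ZP\to\mathbb{Z}[t]$ that sends $p$ to $t$ and all other letters to zero. For $j\ge1$ this gives
\[
\sum_{i=0}^{j}\mu(p^i,r^j)\,t^i=(s-1-t)(s-t)^{j-1}.
\]
Multiplying by $y^j$, summing over $j$, and adding $\mu(\ep,\ep)=1$ yields $(1-y)/(1-sy+ty)$. Now put $t=z/x$ and $y=xz$. For $s=2$, the result is the standard generating function $\sum_{n\ge0}T_n(x)z^n$.
\end{proof}

\section{Closing Remarks}

Equation~\eqref{greedy} is one step of the familiar greedy test for subwords, the same test that produces the rightmost embeddings used in~\cite{bs,ms,sv}. The involution of Sagan and Vatter~\cite{sv} for compositions also verifies~\eqref{rec} directly, by following the rightmost embedding through the whole word. In our argument one step of the test is enough, since it can be summed against $\mu_0$ at once.

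The proof also accounts for the added $1$ in~\eqref{formula}. If the product $m(w(1))\cdots m(w(n))$ is built up one factor at a time, Lemma~\ref{last} creates an unwanted term $-[c=b]\,[uc=w]$ whenever a letter is repeated. The added $1$ is exactly what cancels this term. In~\cite{ms} it arises from the lexicographically first maximal chain of an interval of $P_0$.

Our method concerns the M\"obius function only. McNamara and Sagan also use their Morse-theoretic analysis to find the homotopy type of the intervals of $P^*$ when $P$ is finite of rank at most $1$, and we do not reprove that separate result.

\begin{thebibliography}{10}

\bibitem{bh}
Eric Babson and Patricia Hersh.
\newblock Discrete Morse functions from lexicographic orders.
\newblock {\em Trans. Amer. Math. Soc.}, 357(2):509--534, 2005.

\bibitem{bjo}
Anders Bj\"orner.
\newblock The M\"obius function of subword order.
\newblock In {\em Invariant theory and tableaux}, volume~19 of {\em IMA Vol. Math. Appl.}, pages 118--124. Springer, New York, 1990.

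\bibitem{br}
Anders Bj\"orner and Christophe Reutenauer.
\newblock Rationality of the M\"obius function of subword order.
\newblock {\em Theoret. Comput. Sci.}, 98(1):53--63, 1992.

\bibitem{bs}
Anders Bj\"orner and Bruce~E. Sagan.
\newblock Rationality of the M\"obius function of a composition poset.
\newblock {\em Theoret. Comput. Sci.}, 359:282--298, 2006. arXiv:math/0510282.

\bibitem{ms}
Peter R.~W. McNamara and Bruce~E. Sagan.
\newblock The M\"obius function of generalized subword order.
\newblock {\em Adv. Math.}, 229(5):2741--2766, 2012. arXiv:1107.5070.

\bibitem{sv}
Bruce~E. Sagan and Vincent Vatter.
\newblock The M\"obius function of a composition poset.
\newblock {\em J. Algebraic Combin.}, 24(2):117--136, 2006.

\bibitem{smi}
Jason~P. Smith.
\newblock On the M\"obius function and topology of general pattern posets.
\newblock arXiv:1705.08676, 2017.

\bibitem{sta}
Richard~P. Stanley.
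\newblock {\em Enumerative combinatorics. Vol. 1}.
\newblock Cambridge University Press, Cambridge, 1997.

\bibitem{tom}
Masaya Tomie.
\newblock A generalization of the Chebyshev polynomials and nonrooted posets.
\newblock {\em Int. Math. Res. Not. IMRN}, (5):856--881, 2010.

\bibitem{war}
I.~Warnke.
\newblock The M\"obius-function of subword orders.
\newblock {\em Rostock. Math. Kolloq.}, 46:25--31, 1993. Cited as described in~\cite{sv}.

\end{thebibliography}

\end{document}
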